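\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}
\title{The Minimax Regret of $D$-Semifaithful Codes\\ that are Universal over Distortion Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random codebook drawn from a distribution $W$ describes a point of a distortion ball $B$ using $-\ln W(B)$ nats plus an overhead. We determine the least overhead that any code can guarantee when the distortion measure and the distortion level are known only to the encoder. Let the entropy $H(W)$ grow linearly with the block length $n$, and let the source alphabet have at least two more letters than the reproduction alphabet. Then the minimax expected overhead of codes with common randomness is $\ln H(W)-\gamma+o(1)$, where $\gamma$ is Euler's constant. With three more letters, the minimax pointwise overhead of deterministic codes is $\ln H(W)+\ln n+O(1)$. No structure is required of $W$, and the lower bounds use only single-letter distortion measures. This gives a lossy counterpart of Shtarkov's theorem. For memoryless models over $J$ reproduction letters, the minimax regret is $\frac{J+1}{2}\ln n+C_J+o(1)$ with an explicit $C_J$, and a deterministic code attains it on average over every type class.\\

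\noindent
{\bf Index Terms:} lossy compression, universal coding, universal distortion, minimax regret, random coding, converse theorems.
\end{abstract}

\section{Introduction}

We study variable-length lossy codes that must satisfy a distortion constraint for every source vector, known as $d$-semifaithful codes \cite{OS90}, \cite{YS93}. Following Mahmood and Wagner \cite{MW22a}, \cite{MW22b} and Merhav \cite{Merhav22}, we ask for one decoder that serves all sources and all distortion measures.

In lossless coding, the best possible performance of a universal code is known to within $o(1)$ bits. Shtarkov \cite{Shtarkov87} identified the minimax regret of an arbitrary model class, and its expansion for memoryless sources is classical \cite{XB00}. The lossy theory is less precise even when the source is known. Zhang, Yang and Wei \cite{ZYW97} placed the redundancy per block between $\frac12\ln n$ and $\ln n$, and Fan \cite{Fan26} has recently determined it to within $O(1)$. Flamich, Hill, Alajaji and Linder \cite{FHAL26} characterized the one-shot rate under average distortion to within $2.45$ bits.

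For universal codes, Kontoyiannis and Zhang \cite{KZ02} showed that the role of the ideal code length is played by $-\ln W(B)$, where $B$ is the distortion ball around the source vector and $W$ is a distribution of reproduction vectors. Merhav \cite{Merhav22} took $W$ to be a mixture of memoryless sources. His random codebook has expected length at most $-\ln W(B)+\ln n+O(1)$. He also obtained a deterministic codebook that uses at most $-\ln W(B)+(2+\epsilon)\ln n+O(1)$ nats for all source vectors and a fine grid of distortion measures. The construction extends to the Lempel--Ziv ensemble, for which \cite{Merhav23} gives a converse at the level of the rate. These results leave open whether the overheads $\ln n$ and $2\ln n$ are necessary, and whether a carefully designed code could do better than a random one.

We answer both questions for every $W$ whose entropy $H(W)$ is linear in $n$, provided that the source alphabet is slightly larger than the reproduction alphabet. With common randomness, the optimal overhead is
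\[
\ln H(W)-\gamma+o(1),
\]
and a random codebook attains it. Without common randomness, a guarantee for every source vector costs a further $\ln n+O(1)$. The main work is in the converse. Kraft's inequality and the union bound alone lead to the constant $-1$ in place of $-\gamma\approx-0.577$. To close the gap, we construct a random distortion ball that every code misses about as often as a Poisson process of codewords would.

Section \ref{setting} defines the problem. Section \ref{miss} constructs the random ball. Section \ref{main} contains the two coding theorems. Section \ref{apps} applies them to memoryless models and to models with memory, and states what remains unresolved.

\section{Notation and Problem Setting}
\label{setting}

The source alphabet $\calX$ has $K$ letters, and the reproduction alphabet $\calY$ has $J\ge2$ letters. Both are fixed as $n\to\infty$. Bold letters denote vectors, and $\by_F$ is the restriction of $\by$ to a set $F$ of coordinates. We write $\bE$ for expectation, $\calI$ for an indicator, $\bar\Phi$ for the standard normal tail function, and $\|\cdot\|$ for the Frobenius norm of a matrix. Lengths and entropies are in nats.

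A distortion measure is a function $d:\calX\times\calY\to[0,\infty)$ with $\min_y d(x,y)=0$ for every $x$. A source vector $\bx\in\calX^n$, a measure $d$ and a level $D\ge0$ define the nonempty {\em ball}
\[
B(\bx,d,D)=\Big\{\by\in\calY^n:\ \sum_{i=1}^n d(x_i,y_i)\le nD\Big\}.
\]
Let $\calB_n$ be the family of all balls. As in the extended setting of \cite{MW22a}, both $d$ and $D$ are given only to the encoder, and we impose no common bound on the entries of $d$.

A prefix decoder assigns to each $\by$ the length $L(\by)$ of its shortest description, and the best encoder sends the cheapest member of the ball. We therefore define a {\em code} as a function $L:\calY^n\to[0,\infty]$ with
\begin{equation}
\label{kraft}
\sum_{\by}e^{-L(\by)}\le1,\qquad\text{and we put}\qquad L(B)=\min_{\by\in B}L(\by).
\end{equation}
As in \cite{Merhav22}, lengths need not be integer numbers of bits. Our lower bounds thus apply to all prefix codes, and rounding adds at most one bit to our upper bounds. A {\em randomized code} is a random $L$, shared by the encoder and the decoder and independent of $(\bx,d,D)$.

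Let $W$ be a strictly positive distribution on $\calY^n$, let $H=H(W)$ be its entropy, and put $\ell(B)=-\ln W(B)$. The two {\em minimax overheads} are
\begin{align*}
\rho_n(W)&=\inf_{\text{randomized }L}\ \max_{B\in\calB_n}\ \big[\bE L(B)-\ell(B)\big],\\
\rho_n^{\rm det}(W)&=\inf_{L}\ \max_{B\in\calB_n}\ \big[L(B)-\ell(B)\big].
\end{align*}
Throughout, we assume that
\begin{equation}
\label{linear}
H(W)\ge hn
\end{equation}
for a fixed $h>0$. All asymptotic estimates are uniform over such $W$.

These quantities determine the regret of a model class $\{P_\theta\}$ of distributions on $\calY^n$. Put $w(\by)=\sup_\theta P_\theta(\by)$ and $Z_n=\sum_{\by}w(\by)$, and define the {\em regret} of $L$ on $B$ as
\begin{equation}
\label{regret}
L(B)+\ln\sum_{\by\in B}w(\by).
\end{equation}
For a singleton, this is the usual lossless regret, whose minimax value is $\ln Z_n$ \cite{Shtarkov87}. Over $\calB_n$, the minimax values are $\ln Z_n+\rho_n(W)$ and $\ln Z_n+\rho_n^{\rm det}(W)$, with $W=w/Z_n$.

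\section{The Probability that a Code Misses a Random Ball}
\label{miss}

The converse rests on the following lemma.

\begin{lemma}
\label{lem:ball}
Let $K\ge J+2$ and $\epsilon>0$. For all sufficiently large $n$ and every $W$ satisfying \eqref{linear}, there is a random ball $B\in\calB_n$ such that, for every code $L$ and every real $u$,
\begin{equation}
\label{gumbel}
\Pr\{L(B)\le\ell(B)+\ln H+u\}\le\min\big\{3e^u,\ 1-\exp(-e^u)+\epsilon\big\}.
\end{equation}
\end{lemma}

\noindent
{\em Discussion.}

\noindent
1. The law of $B$ does not depend on the code. The function $1-\exp(-e^u)$ is the distribution function of $\ln\xi$, where $\xi$ is exponential with unit mean, and $\bE\ln\xi=-\gamma$. A union bound would give only $\min\{e^u,1\}$, a distribution function with mean $-1$.

\noindent
2. The ball is built in two stages. First, some coordinates are forced to take prescribed values. This spreads $\ell(B)$ over its whole range, and so accounts for the term $\ln H$. Second, a random half-space is imposed on the other coordinates. The codewords then become nearly Gaussian variables, which cannot avoid each other much better than independent ones.

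\noindent
3. The first stage uses the fact that conditioning on random coordinates removes correlations, known as the pinning lemma \cite{Montanari08}, \cite{RT12}. The second is related to the work of Hoehner and Kur \cite{HK25}, who used Gaussian comparison to show that random partial coverings of a sphere are optimal among antipodal ones with not too many caps.\\

We first describe the balls that will be used. Given $F\subset\{1,\ldots,n\}$, $\bz\in\calY^F$ and $a\in\calY$, let
\[
C=\{\by:\ \by_F=\bz\},\qquad r=-\ln W(C),\qquad m=n-|F|,\qquad s_i(\by)=2\calI\{y_i=a\}-1.
\]
Let $\mu$ and $\Sigma$ be the mean vector and the covariance matrix of $(s_i(\bY))_{i\notin F}$ when $\bY\sim W(\cdot|C)$. Every nonempty set of the form
\begin{equation}
\label{halfspace}
\Big\{\by\in C:\ \sum_{i\notin F}\chi_is_i(\by)\ge t\Big\}
\end{equation}
is a ball if $\chi_i\in\{-1,1\}$ and $K\ge J+2$, and also if $\chi_i\in\{-1,0,1\}$ and $K\ge J+3$.

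To see this, regard the letters of $\calY$ and the possible values of $\chi_i$ as distinct source letters. Let $d(x,y)=(n+1)\calI\{y\ne x\}$ for $x\in\calY$, and let
\[
d(+1,y)=\calI\{y\ne a\},\qquad d(-1,y)=\calI\{y=a\}.
\]
All other rows of $d$ are zero. Take $x_i=z_i$ on $F$ and $x_i=\chi_i$ elsewhere. We may assume that $|t|\le\sum_i|\chi_i|$. Then $nD=(\sum_i|\chi_i|-t)/2$ lies in $[0,n]$, and $B(\bx,d,D)$ is the set \eqref{halfspace}.

The next two lemmas supply the two stages.

\begin{lemma}
\label{lem:cube}
Let $0<\delta\le1/2$ and $\kappa=(1+\delta)/(1-\delta)$. There are $\eta,A>0$, depending only on $\delta$, $h$ and $J$, such that for all large $n$ there is a random triple $(F,\bz,a)$ with the following properties.
\begin{enumerate}
\item[(a)] With probability one, $m\ge\eta n$, $\ \tr\Sigma\ge4\eta m$, and $\|\Sigma\|^2\le n/\eta$.
\item[(b)] Let $v_0\ge0$, and let $v$ be uniform on $[v_0,v_0+A]$ and independent of the triple. For a code $L$ and a real $u$, let $N_u$ be the number of $\by\in C$ with $L(\by)\le r+v+\ln H+u$. Then
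\[
\bE\{e^{-v}N_u\}\le\kappa e^u.
\]
\end{enumerate}
\end{lemma}

\noindent
{\em Proof.}
Draw $\bY\sim W$, and reveal its coordinates in an independent, uniformly random order $\pi$. Let $F_k$ be the set of the first $k$ coordinates, and let $\calF_k$ be the information revealed by then. Put
\[
r_k(\by)=-\ln W\{\by':\ \by'_{F_k}=\by_{F_k}\},\qquad\Delta_k(\by)=r_k(\by)-r_{k-1}(\by)\ge0,
\]
and write $\Delta_k$ for $\Delta_k(\bY)$. By the chain rule, $\sum_{k=1}^n\bE\Delta_k=H$. Since $p\ln^2p<1$ on $(0,1]$, we also have $\bE\Delta_k^2\le J$.

For $k<n$ and $m=n-k$, define
\[
U_k=\frac1m\sum_{i\notin F_k}\sum_{a\in\calY}\Var\big(\calI\{Y_i=a\}\,\big|\,\calF_k\big)\in[0,1].
\]
Let $a_k$ be a letter with the largest contribution to this sum. Let $\Sigma_k$ be the covariance matrix associated with $(F_k,\bY_{F_k},a_k)$, so that $\tr\Sigma_k\ge4mU_k/J$.

Conditionally on $\calF_k$, for $k\le n-2$, the law of total variance gives
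\begin{align*}
U_k-\bE\{U_{k+1}|\calF_k\}
&=\frac1{m(m-1)}\sum_{i\ne j}\sum_a\Var\big(\Pr\{Y_j=a|Y_i\}\big)\\
&\ge\frac1{4n^2}\sum_{i\ne j}\Sigma_k(i,j)^2,
\end{align*}
where $i,j\notin F_k$. For the inequality, keep only $a=a_k$ and use $\Sigma_k(i,j)^2\le\Var(\bE\{s_j|Y_i\})$. The diagonal of $\Sigma_k$ contributes at most $n$ to $\|\Sigma_k\|^2$, so summation gives
\begin{equation}
\label{pinning}
\sum_{k=0}^{n-2}\bE\|\Sigma_k\|^2\le5n^2.
\end{equation}
Since $U_k$ is a supermartingale with values in $[0,1]$, we further have
\begin{equation}
\label{jumps}
\sum_{k=1}^{n-1}\bE(U_k-U_{k-1})^2\le\sum_{k=1}^{n-1}\bE\big\{U_k^2-U_{k-1}^2+2(U_{k-1}-U_k)\big\}\le3.
\end{equation}

Call step $k$ {\em good} if
\[
k\le(1-\eta)n,\qquad\Delta_k\le1/\eta,\qquad\|\Sigma_k\|^2\le n/\eta,\qquad U_k\ge J\eta.
\]
This event belongs to $\calF_k$. We bound the part of $\sum_k\bE\Delta_k$ that is lost through each condition.
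\begin{itemize}
\item The first loses at most $(\eta n+1)\ln J$.
\item The second loses at most $\eta\sum_k\bE\Delta_k^2\le\eta nJ$.
\item By \eqref{pinning}, the third fails at no more than $5\eta n$ of the steps $k\le(1-\eta)n$, in expectation. By the Cauchy--Schwarz inequality, it loses at most $n\sqrt{5J\eta}$.
\item If the fourth fails, then $U_{k-1}<2J\eta$ or $|U_k-U_{k-1}|>\eta$. The inequality $-p\ln p\le\sqrt{p(1-p)}$ gives $\bE\{\Delta_k|\calF_{k-1}\}\le\sqrt{JU_{k-1}}$, so the first case loses at most $nJ\sqrt{2\eta}$. By \eqref{jumps} and the Cauchy--Schwarz inequality, the second loses at most $\sqrt{3nJ}/\eta$.
\end{itemize}
In view of \eqref{linear}, we can fix $\eta$ so small that, for large $n$,
\[
\Lambda:=\sum_k\bE\big\{\Delta_k\calI\{k\text{ is good}\}\big\}\ge(1-\delta)H.
\]
Define the law of the triple by
\[
\Pr\{(F,\bz,a)\in\cdot\,\}=\frac1\Lambda\sum_k\bE\Big\{\Delta_k\,\calI\{k\text{ is good}\}\,\calI\{(F_k,\bY_{F_k},a_k)\in\cdot\,\}\Big\}.
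\]
Then (a) holds.

For (b), take $A=1/(\delta\eta)$. Fix $\by$ and put $t_0=L(\by)-\ln H-u$. Given $\pi$, the event $\bY_{F_k}=\by_{F_k}$ has probability $e^{-r_k(\by)}$. Substitute $t=r_k(\by)+v$, and keep only the second condition of goodness. The contribution of $\by$ to $\bE\{e^{-v}N_u\}$ is then at most the average over $\pi$ of
\[
\frac1{\Lambda A}\int_{t_0}^\infty e^{-t}\sum_k\Delta_k(\by)\,\calI\big\{\Delta_k(\by)\le1/\eta,\ \ t-v_0-A\le r_k(\by)\le t-v_0\big\}\,{\rm d}t.
\]
The intervals $(r_{k-1}(\by),r_k(\by)]$ that occur in the sum are disjoint, and they lie in an interval of length $A+1/\eta=(1+\delta)A$. The contribution is therefore at most
\[
(1+\delta)e^{-t_0}/\Lambda\le\kappa e^{u-L(\by)}.
\]
Summing over $\by$ and using \eqref{kraft} proves (b). $\Box$\\

A sharper comparison than the next one is provided by Mulgund's resolution of the weak simplex conjecture \cite{Mulgund26}. The estimate that we need has a short direct proof.

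\begin{lemma}
\label{lem:gauss}
Let $G_1,\ldots,G_N$ be jointly Gaussian, each standard normal, with an arbitrary correlation matrix $R$. Let $\tau\ge2$ and $\lambda=N\bar\Phi(\tau)$. Then
\[
\Pr\{G_j<\tau\text{ for all }j\}\ge e^{-\lambda}-\frac{2\lambda^2+\lambda}{\tau}.
\]
\end{lemma}

\noindent
{\em Proof.}
Let $f(g)$ be the same probability under the correlation matrix $gR+(1-g)I$. It is continuous on $[0,1]$. By Plackett's identity \cite{Plackett54}, the derivative of this probability with respect to the $(i,j)$ correlation equals the density of the pair at $(\tau,\tau)$ times a conditional probability. Hence only negative entries of $R$ can contribute negatively to $f'(g)$.

Let $\varphi_q$ be the density at $(\tau,\tau)$ of a pair with correlation $-q$, where $0<q<1$. With $x=q/(1-q)$,
\[
q\varphi_q=\frac{q\,e^{-\tau^2/(1-q)}}{2\pi\sqrt{1-q^2}}\le\frac{e^{-\tau^2}}{2\pi}\,xe^{-\tau^2x}\le\frac{e^{-\tau^2}}{2\pi e\tau^2}\le2\bar\Phi(\tau)^2,
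\]
where the last step uses $\bar\Phi(\tau)\ge e^{-\tau^2/2}/(2\tau\sqrt{2\pi})$. Summing over pairs gives $f'(g)\ge-\lambda^2/g$. For $g=1-1/\tau\ge1/2$, it follows that $f(1)\ge f(g)-2\lambda^2/\tau$.

Now $f(g)=\bE\prod_j(1-p_j)$, where
\[
p_j=\bar\Phi\big((\tau-\sqrt g\,G_j)/\sqrt{1-g}\,\big),\qquad\bE p_j=\bar\Phi(\tau).
\]
Moreover, $\bE p_j^2$ is the probability that two standard normal variables with correlation $g$ both exceed $\tau$. Their sum then exceeds $2\tau$. Since $e^{x^2/2}\bar\Phi(x)$ is decreasing,
\[
\bE p_j^2\le\bar\Phi\big(\tau\sqrt{2/(1+g)}\,\big)\le\bar\Phi(\tau)e^{-\tau/4}\le2\bar\Phi(\tau)/\tau.
\]
Finally, $\prod_j(1-p_j)\ge\exp(-\sum_jp_j)-\frac12\sum_jp_j^2$. Jensen's inequality gives $f(g)\ge e^{-\lambda}-\lambda/\tau$. $\Box$\\

\noindent
{\em Proof of Lemma \ref{lem:ball}.}
Fix a small $\delta$, and draw $(F,\bz,a)$ and $v$ as in Lemma \ref{lem:cube}. Define $\tau$ by $\bar\Phi(\tau)=e^{-v}$, and put $\lambda_0=\ln(1/\delta)$. Choose the constant $v_0$ so large that we always have $\tau\ge2$ and $(2\lambda_0^2+\lambda_0)/\tau\le\delta/2$. Then $v$ and $\tau$ remain in fixed compact intervals as $n\to\infty$. Until the last step, we condition on $(F,\bz,a,v)$.

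\medskip\noindent
{\em Step 1: the half-space.}
For vectors indexed by $i\notin F$, write $\langle f,g\rangle=\frac1m\sum_if_ig_i$. For $\by\in C$, put
\[
e(\by)=s(\by)-\mu,\qquad V(\by)=\langle e(\by),e(\by)\rangle,\qquad V_0=1-\langle\mu,\mu\rangle=\frac{\tr\Sigma}m\ge4\eta.
\]
Since $\langle s(\by),s(\by)\rangle=1$, we have
\begin{equation}
\label{Vid}
V(\by)=V_0-2\langle e(\by),\mu\rangle,\qquad 2\eta\le1-\sqrt{1-V_0}\le\sqrt{V(\by)}\le2.
\end{equation}
Let $b=\tau/\sqrt{V_0}$. Draw independent signs $\chi_i\in\{-1,1\}$ with $\bE\chi_i=b\mu_i/\sqrt m$, and define
\begin{equation}
\label{Tdef}
T_\chi(\by)=\frac1{\sqrt m}\sum_{i\notin F}\chi_ie_i(\by),\qquad B=\{\by\in C:\ T_\chi(\by)\ge bV_0\}.
\end{equation}
This set has the form \eqref{halfspace}. By \eqref{Vid}, $\bE T_\chi(\by)=b(V_0-V(\by))/2$. Put
\[
\tilde T(\by)=\frac{T_\chi(\by)-\bE T_\chi(\by)}{\sqrt{V(\by)}}.
\]
Then $\by\in B$ if and only if $\tilde T(\by)\ge\tau(\by)$, where
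\begin{equation}
\label{amgm}
\tau(\by)=\frac{b\,(V_0+V(\by))}{2\sqrt{V(\by)}}\ge b\sqrt{V_0}=\tau.
\end{equation}
This inequality is the reason for biasing the signs. No word, however atypical under $W$, faces a threshold below $\tau$.

Consider any bounded number of words of $C$. The joint distribution function of their variables $\tilde T(\by)$ is within $o(1)$ of that of standard normal variables with correlations
\[
\langle e(\by),e(\by')\rangle\big/\sqrt{V(\by)V(\by')}.
\]
This holds uniformly in the words and in the conditioning. Indeed, along any sequence of choices we can pass to a subsequence on which the number of words is constant and these correlations converge. The summands are $O(n^{-1/2})$ by \eqref{Vid}, and $\Var\chi_i=1-O(1/n)$, so the Lindeberg theorem applies. The limit has continuous marginals, so the distribution functions converge uniformly.

\medskip\noindent
{\em Step 2: the mass of $B$.}
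Let $\bY,\bY'$ be independent with law $W(\cdot|C)$. By Lemma \ref{lem:cube}(a),
\[
\bE\langle e(\bY),\mu\rangle^2\le\frac{\|\Sigma\|}m\to0,\qquad
\bE\langle e(\bY),e(\bY')\rangle^2=\frac{\|\Sigma\|^2}{m^2}\to0.
\]
Thus, in probability, $V(\bY)-V_0\to0$ and $\tau(\bY)-\tau\to0$, and the correlation associated with $(\bY,\bY')$ tends to zero. Step 1, applied to one word and to two words, gives
\[
\bE\,W(B|C)=e^{-v}+o(1),\qquad\bE\,W(B|C)^2=e^{-2v}+o(1).
\]
By Chebyshev's inequality, the event $\Omega=\{W(B)\ge e^{-r-v-\delta}\}$ has probability at least $1-\delta$ for large $n$. On $\Omega$, the set $B$ is a ball and $\ell(B)\le r+v+\delta$.

\medskip\noindent
{\em Step 3: missing the code.}
Fix $L$ and $u$, and put $\lambda=e^{-v}N_u$. Let ${\cal E}_u$ be the event that $B$ contains one of the $N_u$ words counted in Lemma \ref{lem:cube}(b). By \eqref{amgm} and Step 1, each word belongs to $B$ with probability at most $e^{-v}+o(1)\le2e^{-v}$. Hence ${\cal E}_u$ has conditional probability at most $2\lambda$.

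If $\lambda\le\lambda_0$, then $N_u\le\lambda_0e^{v_0+A}$ is bounded. Step 1, \eqref{amgm} and Lemma \ref{lem:gauss} then show that the conditional probability of ${\cal E}_u$ is at most $1-e^{-\lambda}+\delta$ for large $n$. If $\lambda>\lambda_0$, this bound exceeds one and holds trivially.

\medskip\noindent
{\em Step 4: averaging.}
Lemma \ref{lem:cube}(b) and Jensen's inequality now give
\[
\Pr({\cal E}_u)\le\min\big\{2\kappa e^u,\ 1-\exp(-\kappa e^u)+\delta\big\}.
\]
Take the random ball of the lemma to be $B$ conditioned on $\Omega$. On $\Omega$, the event in \eqref{gumbel} implies ${\cal E}_{u+\delta}$, so its conditional probability is at most $\Pr({\cal E}_{u+\delta})/(1-\delta)$. We have $\kappa e^\delta\to1$ as $\delta\to0$, and $e^{-x}-e^{-cx}\le c-1$ for $c\ge1$ and $x\ge0$. Therefore \eqref{gumbel} holds when $\delta$ is small enough. $\Box$

\section{Main Result}
\label{main}

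\begin{theorem}
\label{thm:rand}
Let $K\ge J+2$, and let $W$ satisfy \eqref{linear}. Then
\[
\rho_n(W)=\ln H(W)-\gamma+o(1).
\]
The upper bound holds for every $K$. It is attained by a randomized code whose expected overhead is the same on all nonempty subsets of $\calY^n$.
\end{theorem}

\begin{theorem}
\label{thm:det}
Let $K\ge J+3$, and let $W$ satisfy \eqref{linear}. There is a constant $c$, depending only on $h$ and $J$, such that for all large $n$,
\[
\ln H(W)+\ln n-c\ \le\ \rho_n^{\rm det}(W)\ \le\ \ln H(W)+\ln n+\ln\ln K+o(1).
\]
The upper bound holds for every $K\ge2$.
\end{theorem}

By Theorem \ref{thm:rand}, a code that serves the single-letter measures on $J+2$ letters must pay asymptotically as much as one that serves all fidelity criteria, additive or not.

To compare with \cite{Merhav22}, let $W$ be the uniform mixture of the memoryless sources on $\calY$. Then $H(W)=n\sum_{j=2}^J1/j+O(\ln n)$, and so
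\[
\rho_n(W)=\ln n+\ln\sum_{j=2}^J\frac1j-\gamma+o(1),\qquad\rho_n^{\rm det}(W)=2\ln n+O(1).
\]
The coefficients $1$ and $2$ of the overheads in \cite{Merhav22} are therefore optimal over $\calB_n$, among all codes. The $\epsilon$ and the grid of distortion measures used there are unnecessary.\\

\noindent
{\em Proof of Theorem \ref{thm:rand}.}
For the upper bound, we use the Poisson construction of Li and El Gamal \cite{LE18}, \cite{Li24} in its discrete form, and we let the code length depend on the reproduction word as well as on its arrival time. Let $\{\xi_{\by}\}$ be independent exponential variables with unit mean, and put
\begin{equation}
\label{code}
S=\sum_{\by}\frac{W(\by)}{\xi_{\by}},\qquad L^*(\by)=\ln\frac{\xi_{\by}}{W(\by)}+\ln S.
\end{equation}
Then \eqref{kraft} holds with equality. For every nonempty $B$, the variable
\[
\xi_B=W(B)\min_{\by\in B}\frac{\xi_{\by}}{W(\by)}
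\]
is exponential with unit mean, and
\begin{equation}
\label{exact}
L^*(B)=\ell(B)+\ln\xi_B+\ln S.
\end{equation}
Thus the expected overhead is $\bE\ln S-\gamma$ for every $B$.

The largest term of $S$ is $1/\xi$, where $\xi=\xi_{\calY^n}$. Therefore
\begin{equation}
\label{trunc}
S\le\max\Big\{1,\frac1{n\xi}\Big\}\cdot S_0,\qquad\text{where}\qquad S_0=\sum_{\by}\min\Big\{\frac{W(\by)}{\xi_{\by}},\,n\Big\}.
\end{equation}
For $0<p\le1$, splitting the integral at $p/n$ and at $1$ gives $\bE\min\{p/\xi,n\}\le p\,[2+\ln(n/p)]$. Hence
\begin{equation}
\label{S0}
\bE S_0\le H+2+\ln n.
\end{equation}
Also, $\bE\ln\max\{1,1/(n\xi)\}\le\int_0^{1/n}\ln\frac1{nx}\,{\rm d}x=1/n$. By Jensen's inequality,
\begin{equation}
\label{ElnS}
\bE\ln S\le\ln(H+2+\ln n)+\frac1n=\ln H+o(1),
\end{equation}
which proves the upper bound.

For the lower bound, take the random ball of Lemma \ref{lem:ball}, a deterministic code $L$, and a number $u_0>0$. Apply the second bound of \eqref{gumbel} on $[-u_0,u_0]$ and the first on $(-\infty,-u_0)$. This gives
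\[
\bE\{L(B)-\ell(B)\}-\ln H\ge\int_{-u_0}^{u_0}\big[\exp(-e^u)-\calI\{u<0\}\big]\,{\rm d}u-2u_0\epsilon-3e^{-u_0}.
\]
The law of $B$ does not depend on $L$, so the inequality can be averaged over any randomized code. Its right-hand side is therefore a lower bound on $\rho_n(W)-\ln H$ for large $n$. The integral tends to $\bE\ln\xi=-\gamma$ as $u_0\to\infty$. Letting $n\to\infty$, then $\epsilon\to0$, and then $u_0\to\infty$ completes the proof. $\Box$\\

\noindent
{\em Proof of Theorem \ref{thm:det}.}
We count the balls as in \cite{MW22a}. For a given $\bx$, a ball is specified by the set of joint types that satisfy a linear inequality. There are at most $(n+1)^{JK}$ joint types, and half-spaces in ${\mathbb R}^{JK}$ have VC dimension $JK+1$. By Sauer's lemma, there are only polynomially many such sets. Hence
\[
\ln|\calB_n|\le n\ln K+O(\ln n).
\]
The union bound gives $\bE\max_B\xi_B\le1+\ln|\calB_n|$. By \eqref{exact}, \eqref{ElnS} and Jensen's inequality,
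\[
\bE\max_{B\in\calB_n}\big[L^*(B)-\ell(B)\big]\le\ln H+\ln(n\ln K)+o(1).
\]
Some realization of $L^*$ does at least as well, which proves the upper bound.

For the lower bound, we replace the Gaussian stage by the partial coloring method of discrepancy theory \cite{Spencer85}. Fixing some coordinates and then applying a bound on the others is an old device for universal sets \cite{KS73}. Use Lemma \ref{lem:cube} with $\delta=1/2$, so that $\kappa=3$. Keep the notation $e(\by)$, $V_0$ and $T_\chi$ from \eqref{Vid} and \eqref{Tdef}.

\medskip\noindent
{\em Claim.} There are $c_1,c_2>0$, depending only on $\eta$, with the following property. For every triple satisfying Lemma \ref{lem:cube}(a), and any $N\le c_1n$ words $\by_1,\ldots,\by_N\in C$, some ball $B\subset C$ contains none of these words and has $W(B|C)\ge c_2$.

\medskip
To prove the claim, put $\theta=\sqrt{\eta/2}$, let $\sigma$ be uniform on $\{-1,1\}^m$, and let
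\[
g=\big(\lfloor T_\sigma(\by_j)/\theta\rfloor\big)_{j=1}^N.
\]
Each component of $g$ is an integer whose absolute value has mean at most $1+2/\theta$. Thus the entropy of $g$ is at most $Nc_\theta$, for a constant $c_\theta$. Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $g$, and put $\chi=(\sigma-\sigma')/2$. Then $\chi\in\{-1,0,1\}^m$, and $|T_\chi(\by_j)|<\theta$ for all $j$.

Put $\nu=\bE\{\sigma|g\}$ and $M=\bE\{\nu\nu^T\}$. Then $0\preceq M\preceq I$ and $\bE\{\chi\chi^T\}=(I-M)/2$. By Pinsker's inequality and the independence of the components of $\sigma$,
\[
\|M\|^2\le\tr M=\sum_i\bE\nu_i^2\le2\sum_iI(\sigma_i;g)\le2I(\sigma;g)\le2Nc_\theta.
\]
For an independent $\bY\sim W(\cdot|C)$, it follows that
\[
\bE\,T_\chi(\bY)^2=\frac{\tr[\Sigma(I-M)]}{2m}\ge\frac{V_0}2-\frac{\|\Sigma\|\,\|M\|}{2m}\ge2\eta-\frac{\sqrt{2c_1c_\theta/\eta}}{2\eta}\ge\eta,
\]
provided that $c_1$ is small enough.

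Both $\sigma$ and $\sigma'$ are uniform, so $\bE T_\chi(\bY)^4\le\bE T_\sigma(\bY)^4\le3\cdot4^2=48$. Interchanging them shows that $T_\chi(\bY)$ is symmetric. The Paley--Zygmund inequality now gives
\[
\Pr\{T_\chi(\bY)\ge\theta\}\ge\frac12\cdot\frac14\cdot\frac{\eta^2}{48}=:c_2.
\]
For some realization of $\chi$, the set $B=\{\by\in C:\ T_\chi(\by)\ge\theta\}$ therefore has $W(B|C)\ge c_2$. It has the form \eqref{halfspace} and contains no $\by_j$. This proves the claim.

Now suppose that a code satisfies $L(B)\le\ell(B)+\rho$ for every ball, and take $v_0=\ln(1/c_2)$. By the claim, $C$ always contains more than $c_1n$ words with $L(\by)\le r+v_0+\rho$. Lemma \ref{lem:cube}(b), with $u=\rho-\ln H$, gives
\[
c_1n\,e^{-v_0-A}\le\bE\{e^{-v}N_u\}\le3e^\rho/H.
\]
This is the required lower bound on $\rho$. $\Box$

\section{Memoryless Models and Beyond}
\label{apps}

Consider first the class of all memoryless distributions $Q^n$ on $\calY^n$. Here $w(\by)=e^{-n\hat H(\by)}$, where $\hat H$ is the empirical entropy. The regret \eqref{regret} is $L(B)-\ell_0(B)$, where
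\[
\ell_0(B)=-\ln\sum_{\by\in B}e^{-n\hat H(\by)}.
\]
With $\psi$ denoting the digamma function, put
\[
C_J=\ln\frac{\pi^{J/2}}{(2\pi)^{(J-1)/2}\,\Gamma(J/2)}+\ln\Big[\psi\Big(\frac J2+1\Big)-\psi\Big(\frac32\Big)\Big]-\gamma.
\]
For example, $C_2=\frac12\ln\frac\pi2+\ln(2\ln2-1)-\gamma\approx-1.303$.

\begin{theorem}
\label{thm:iid}
Let $K\ge J+2$. Each of the following equals $\frac{J+1}2\ln n+C_J+o(1)$:
\begin{enumerate}
\item[(a)] the infimum, over randomized codes, of the largest expected regret on a ball;
\item[(b)] the infimum, over deterministic codes, of the largest average regret over a type class $\calT\subset\calX^n$, the maximum being taken over $\calT$, $d$ and $D$.
\end{enumerate}
If $K\ge J+3$, the minimax pointwise regret of deterministic codes is $\frac{J+3}2\ln n+O(1)$.
\end{theorem}

A memoryless source is a mixture of uniform distributions on type classes. The code in (b) therefore has expected regret at most $\frac{J+1}2\ln n+C_J+o(1)$ for all memoryless sources, all $d$ and all $D$ simultaneously.\\

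\noindent
{\em Proof.}
Let $W=w/Z_n$. It is known \cite{XB00} that
\[
\ln Z_n=\frac{J-1}2\ln\frac n{2\pi}+\ln\frac{\pi^{J/2}}{\Gamma(J/2)}+o(1).
\]
Together with Stirling's formula on compact subsets of the open simplex, this shows that the type of $\bY\sim W$ converges in law to the Dirichlet$(\frac12,\ldots,\frac12)$ distribution. The mean entropy under that distribution is $\psi(J/2+1)-\psi(3/2)$. Since $H(W)=n\bE\hat H(\bY)+\ln Z_n$, the ratio $H(W)/n$ converges to this positive number. Part (a) and the last assertion now follow from Theorems \ref{thm:rand} and \ref{thm:det}.

Permuting the coordinates of a deterministic code at random turns its averages over type classes into expected lengths. Hence (b) is at least (a).

For the reverse inequality, we derandomize \eqref{code}. By the counting in the proof of Theorem \ref{thm:det}, there are only polynomially many distinct families $(B(\bx,d,D))_{\bx\in\calT}$. Within one family, write $B_{\bx}$ for the ball of $\bx$. Its mass $p=W(B_{\bx})$ does not depend on $\bx$. Let $c_3$ be a large constant.

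\medskip\noindent
{\em Families with $p\le n^{-c_3}$.}
For $\bx,\bx'\in\calT$, put $\alpha=W(B_{\bx}\cap B_{\bx'})/p$. The covariance of $\ln\xi_{B_{\bx}}$ and $\ln\xi_{B_{\bx'}}$ is $O(\alpha^{1/4})$. This is trivial if $\alpha>1/2$. Otherwise, delete the intersection from both minima, keeping the factor $p$. The resulting variables are independent exponentials with rate $1-\alpha$, and each differs from the original with probability $\alpha$. The logarithms have bounded fourth moments, so H\"older's inequality gives the estimate.

The average of $\alpha$ over $\bx'$ is at most the largest, over $\by$, of the fraction of $\bx'\in\calT$ with $\by\in B_{\bx'}$. By permutation symmetry, this fraction equals the fraction of the type class of $\by$ that lies in $B_{\bx}$. Every type class has $W$-probability at least $(n+1)^{-2J}$, so the fraction is at most $p(n+1)^{2J}$.

The average of $\ln\xi_{B_{\bx}}$ over $\calT$ thus has mean $-\gamma$ and variance $O((pn^{2J})^{1/4})$. For large $c_3$, Chebyshev's inequality and a union bound show that, with probability $1-o(1)$, it is at most $-\gamma+1/n$ for all these families.

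\medskip\noindent
{\em Families with $p>n^{-c_3}$.}
Define $L^{**}$ as in \eqref{code}, but keep only the words with $W(\by)/\xi_{\by}\ge n^{-c_3-2}$, and normalize by the corresponding partial sum $S'$. The integration that gave \eqref{S0} shows that $S'$, with its terms truncated at $n$, has mean $O(\ln n)$. Each of the following holds with probability $1-o(1)$.
\begin{itemize}
\item $S'\le\ln^2n$.
\item $\xi_B\le n^2$ for every $B\in\calB_n$. The best word of each ball in these families is then kept.
\item For every family, the average $\bar\xi$ of $\xi_{B_{\bx}}$ over $\calT$ is at most $\ln^2n$. This follows from $\bE e^{\bar\xi/2}\le2$, which holds by convexity.
\end{itemize}
On these events, concavity of the logarithm bounds the average of $L^{**}(B_{\bx})-\ell(B_{\bx})$ by $4\ln\ln n$.

\medskip
Finally, fix $\epsilon>0$. By \eqref{trunc}, \eqref{S0} and Markov's inequality, $S\le(1+\epsilon)H$ with probability bounded away from zero. Choose a realization for which this and all the preceding events hold, and define $L$ by
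\[
e^{-L}=\Big(1-\frac1{\ln n}\Big)e^{-L^*}+\frac1{\ln n}\,e^{-L^{**}}.
\]
Its average overhead is at most $\ln H-\gamma+\epsilon+o(1)$ on families of the first kind, and at most $5\ln\ln n$ on the others. Since $\epsilon$ is arbitrary, (b) follows. $\Box$\\

The length $\ell_0$ is uniformly close to the empirical rate-distortion function. If $\hat P_{\bx}$ is the type of $\bx$, then
\begin{equation}
\label{rdf}
\big|\ell_0(B(\bx,d,D))-nR_d(D,\hat P_{\bx})\big|=O(\ln n),
\end{equation}
with a constant that depends only on $J$ and $K$. For one direction, the Chernoff bound and the dual formula for $R_d$ (see \cite[Section 2]{Merhav22}) give $Q^n(B)\le\exp\{-nR_d(D,\hat P_{\bx})\}$ for every $Q$. Sum this over the at most $(n+1)^J$ types $Q$.

For the other direction, take an optimal joint distribution and round its entries down to multiples of $1/n$. Assign the remainder of each row to a letter of zero distortion. The distortion does not increase, and the mutual information changes by $O(\ln n/n)$, to a value $I'$. The corresponding conditional type class lies in $B$ and has $w$-mass at least $(n+1)^{-JK}e^{-nI'}$. This proves \eqref{rdf}.

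In particular, the deterministic code of Theorem \ref{thm:det} has rate at most $R_d(D,\hat P_{\bx})+O(\ln n/n)$, uniformly in $\bx$, $d$ and $D$. The uniform bound in \cite{MW22b}, for bounded measures, is $O(\ln n/n^{5/8})$.

Theorems \ref{thm:rand} and \ref{thm:det} also cover models with memory, since they assume only positivity and \eqref{linear}. By concavity of the entropy, \eqref{linear} holds for any Bayesian mixture that gives a fixed positive weight to sources whose entropy per letter is bounded away from zero. This includes the Dirichlet mixtures of Markov sources of any fixed order.

The theorems apply as well to the Lempel--Ziv ensemble, with the one-bit escape to uncoded transmission described in \cite{Merhav23}. There $W(\by)\ge J^{-n}/2$ for all $\by$, so $H(W)\ge\frac n2\ln J$. For all these ensembles, the optimal overheads are $\ln H(W)-\gamma+o(1)$ with common randomness and $2\ln n+O(1)$ without it.

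Three questions are not settled here. First, our lower bounds are minimax over distortion measures, and the hard measures have entries whose ratio grows with $n$. They do not determine the constant term for one fixed measure, such as Hamming distortion, or for $K\le J+1$. Second, the converse in Theorem \ref{thm:iid}(b) concerns type classes, and we have not proved it for the smaller maximum over memoryless sources. Third, Theorem \ref{thm:det} determines the pointwise overhead of deterministic codes only up to an additive constant.

\end{document}
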